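\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\title{Counting for convex representations through a renewal identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\bord}{\partial}
\newcommand{\vo}[1]{\overline{#1}}
\newcommand{\F}{\mathscr F}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\dist}{dist}

\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
\newtheorem*{teoC}{Theorem C}
\newtheorem*{teos}{Theorem}
\newtheorem*{cors}{Corollary}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
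\theoremstyle{remark}
\newtheorem{obs}{Remark}[section]

\begin{document}
\maketitle

\begin{abstract}
Sambarino proved that the elements of a strictly convex representation, ordered by operator norm, satisfy a purely exponential asymptotic, and that their fixed points equidistribute. We give a short proof of this theorem that takes place on the boundary of the group. It rests on an exact renewal identity and a density argument, and it needs no geodesic flow, mixing, symbolic coding or H\"older regularity. The counting theorems for spectral radii and for hyperconvex representations follow.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $\G$ is a torsion free, non elementary hyperbolic group whose boundary $\bord\G$ is connected. The basic example, and the setting of Sambarino~\cite{sambarino}, is the fundamental group of a closed negatively curved manifold, for which $\bord\G$ is a sphere of positive dimension. Our purpose is to give a simpler proof of the counting theorems of \cite{sambarino}. Let $d\geq2$.

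\begin{defi}
A representation $\rho:\G\to\PGL(d,\R)$ is \emph{strictly convex} if it is irreducible and there are continuous equivariant maps
$$\xi:\bord\G\to\P(\R^d),\qquad \eta:\bord\G\to\Gr_{d-1}(\R^d)$$
such that the line $\xi(y)$ is not contained in the hyperplane $\eta(x)$ when $x\neq y$.
\end{defi}

In \cite{sambarino} the two maps are also required to be H\"older; we shall not use this. Examples are the Hitchin representations of surface groups (Labourie~\cite{labourie}) and the groups dividing a strictly convex open subset of projective space (Benoist~\cite{convexes}).

Let $\|\ \|$ be an arbitrary norm on $\R^d$. We identify an element of $\PGL(d,\R)$ with its lift of determinant $\pm1$, which is unique up to sign. Its operator norm is then well defined, and so is the logarithm $\lambda_1$ of its spectral radius. For $\g\neq e$ let $\g_+$ and $\g_-$ be the attracting and repelling points of $\g$ in $\bord\G$. The identity is omitted from every sum in which these points appear. The main theorem of \cite{sambarino} is the following.

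\begin{teoA}
For every strictly convex $\rho:\G\to\PGL(d,\R)$ there are $h,c>0$ and probabilities $\mu,\vo\mu$ on $\bord\G$ such that, as $t\to\infty$,
$$ce^{-ht}\sum_{\g:\,\log\|\rho(\g)\|\leq t}\delta_{\g_-}\otimes\delta_{\g_+}\to\vo\mu\otimes\mu$$
against all continuous functions on $\bord\G\times\bord\G$.
\end{teoA}

Taking total masses gives the asymptotic for the norm.

\begin{cors}
One has $cR^{-h}\#\{\g\in\G:\|\rho(\g)\|\leq R\}\to1$ as $R\to\infty$.
\end{cors}

We also recover the two companion results of \cite{sambarino}. Write $[\g]$ for the conjugacy class of $\g$, and call $\g\neq e$ \emph{primitive} if it is not a proper power.

\begin{teoB}
With $\rho$ and $h$ as in theorem A, as $t\to\infty$,
$$hte^{-ht}\#\{[\g]\textrm{ primitive}:\lambda_1(\rho(\g))\leq t\}\to1.$$
\end{teoB}

Let now $G$ be a connected, non compact, semisimple real algebraic group. Denote by $a,\lambda:G\to\mathfrak a^+\subset\mathfrak a$ its Cartan and Jordan projections and by $\F$ its Furstenberg boundary. A representation $\rho:\G\to G$ is \emph{hyperconvex} if some continuous equivariant map $\bord\G\to\F$ sends pairs of distinct points into the open $G$-orbit of $\F\times\F$. Its \emph{limit cone} $\mathscr L_\rho$ is the closed cone spanned by $\lambda(\rho(\G))$. The interior of the dual cone consists of the linear forms that are positive on $\mathscr L_\rho-\{0\}$.

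\begin{teoC}
Let $\rho:\G\to G$ be Zariski dense and hyperconvex, and let $\varphi\in\mathfrak a^*$ be positive on $\mathscr L_\rho-\{0\}$. There are $h_\varphi,c_\varphi>0$ and probabilities $\mu_\varphi,\vo\mu_\varphi$ on $\bord\G$ such that, as $t\to\infty$,
$$c_\varphi e^{-h_\varphi t}\sum_{\g:\,\varphi(a(\rho\g))\leq t}\delta_{\g_-}\otimes\delta_{\g_+}\to\vo\mu_\varphi\otimes\mu_\varphi$$
and
$$h_\varphi te^{-h_\varphi t}\#\{[\g]\textrm{ primitive}:\varphi(\lambda(\rho\g))\leq t\}\to1.$$
\end{teoC}

The proofs of such results that we know of follow one of two routes. The first goes through symbolic dynamics. Sambarino uses Ledrappier's theory of H\"older cocycles \cite{ledrappier} to reparametrize the geodesic flow. He then codes the new flow and applies the theorems of Parry--Pollicott~\cite{pp} and Bowen~\cite{bowen} on periodic orbits. Lalley~\cite{lalley} counts with a renewal theorem for subshifts, and Cantrell~\cite{cantrell} treats strongly hyperbolic metrics with the Cannon coding and a Tauberian theorem.

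The second route is that of Margulis~\cite{margulis} and Roblin~\cite{roblin}. One builds a flow with a Bowen--Margulis measure, proves that it is mixing, and converts mixing into counting. Blayac--Canary--Zhu--Zimmer~\cite{bczz1,bczz2} carry this out for the periods of continuous cocycles, with no coding and no H\"older assumption. Theirs is the closest earlier framework to ours. Canary--Zhang--Zhu--Zimmer~\cite{czzz} count the elements of relatively Anosov groups using a finite Bowen--Margulis measure; we rely here on the account given by Edwards--Lee--Oh~\cite{elo}, who count by means of local mixing.

The proof below needs neither a coding nor a mixing theorem, and it uses no ergodic theorem, spectral theory or Tauberian theorem. Apart from the basic geometry of hyperbolic groups, its tools are Lusin's theorem and disintegration of measures. Theorem C uses in addition the fundamental representations of $G$. The method gives no error term, and we do not treat groups with cusps.

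\subsection*{Method and techniques}

Put $L(\g)=\log\|\rho(\g)\|$. We use only two properties of $L$. It tends to infinity, and the Gromov product
$$[a,b]=L(a^{-1}b)-L(a^{-1})-L(b)$$
extends continuously to the compactification $\vo\G=\G\cup\bord\G$, with value $-\infty$ exactly on the diagonal of the boundary. We call a function with these properties a \emph{length function}. Let $h$ be its critical exponent, and let $\mu$ and $\vo\mu$ be Patterson--Sullivan probabilities for $L$ and for $\g\mapsto L(\g^{-1})$.

\begin{teos}[The renewal theorem \ref{teo:renewal}]
For every length function there is $m>0$ such that
$$\nu_t:=\sum_{\g\in\G}e^{-hL(\g)}\,\delta_{\g^{-1}}\otimes\delta_\g\otimes\delta_{t-L(\g)}\to\frac1m\,\vo\mu\otimes\mu\otimes ds$$
vaguely on $\vo\G\times\vo\G\times\R$, as $t\to\infty$.
\end{teos}

Integrating a partition of unity against $\mu$ gives an exact identity $\int F\,d\nu_t=1$, for one compactly supported function $F\geq0$ and all $t\geq0$. This identity does three things. It bounds the measures $\nu_t$, it shows that their limits can be disintegrated over $\mu$, and it normalizes these limits. Left multiplication by $\G$ makes the conditional measures of a limit equivariant, and a density argument shows that they are then constant and translation invariant. The symmetry $\g\mapsto\g^{-1}$ determines the remaining factor.

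This scheme is modelled on Feller's proof of the renewal theorem \cite[chapter XI]{feller} and on Mirzakhani's count of simple closed geodesics \cite{mirzakhani}. In both, a limit measure is identified by its invariance and then normalized by an integral formula. Conformal measures and shadows are due to Patterson~\cite{patterson} and Sullivan~\cite{sullivan}. The axioms for $L$ are close to those of \cite{bczz1} and to the strong hyperbolicity of Nica--\v Spakula~\cite{ns}. The density argument, proposition \ref{prop:rigid}, is a form of the statement that the boundary action has type $\mathrm{III}_1$; for results of this kind see \cite{ino,lbowen,leeoh}. That a connected boundary rules out arithmeticity is also known, see \cite{cantrell,bczz2}. What we have not found in the literature is the direct passage from this boundary statement to counting.

In \S\ref{section:lengths} we construct $\mu$, and in \S\ref{section:shadows} we give the density argument. The renewal theorem is proved in \S\ref{section:renewal} and applied to periods in \S\ref{section:periods}. Theorems A and B are deduced in \S\ref{section:convex}, and theorem C in \S\ref{section:hyper}. The proof of theorem A does not depend on \S\ref{section:periods}.

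\section{Length functions and their cocycles}\label{section:lengths}

Fix a finite symmetric generating set of $\G$, with word length $|\ |$. Geodesics are taken in the Cayley graph. Let $\dist$ be a metric on the compact space $\vo\G$, and set $\Delta=\{(x,x):x\in\bord\G\}$. We use the following standard facts, see \cite{ghysharpe,bowditch}.

\begin{itemize}
\item[(H1)] The group $\G$ has exponential growth. It acts on $\vo\G$ by homeomorphisms extending left multiplication, and it acts minimally on $\bord\G$.
\item[(H2)] If $\g_n\to p\in\bord\G$ and $\g_n^{-1}\to q\in\bord\G$, then $\g_nz\to p$ uniformly for $z$ in compact subsets of $\vo\G-\{q\}$.
\item[(H3)] Every point of $\bord\G$ is the end of a geodesic ray from $e$. For each $r$, the pairs joined by a geodesic passing within $r$ of $e$ form a relatively compact subset of $\vo\G^2-\Delta$.
\item[(H4)] For $\g\neq e$ the limits $\g_\pm=\lim\g^{\pm n}$ exist and are distinct. The element $\g$ is a positive power of a unique primitive element, which generates its centralizer.
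\end{itemize}

\begin{lema}\label{lema:close}
As $\g\to\infty$ in $\G$:
\begin{itemize}
\item[i)] $\dist(\g z,\g)\to0$ uniformly over the $z$ for which $(\g^{-1},z)$ lies in a given compact subset of $\vo\G^2-\Delta$. In particular $\dist(\g g,\g)\to0$ for each $g\in\G$.
\item[ii)] $\dist(\g_+,\g)\to0$ and $\dist(\g_-,\g^{-1})\to0$.
\end{itemize}
\end{lema}

\begin{proof}
It suffices to consider sequences with $\g_n\to p$ and $\g_n^{-1}\to q$. Then i) is (H2). For ii) we may assume $(\g_n)_+\to z$, and we must show $z=p$. If $z\neq q$, then $(\g_n)_+=\g_n(\g_n)_+\to p$ by (H2). Suppose $z=q\neq p$, and take a compact neighbourhood $U$ of $p$ that avoids $q$. For large $n$ we have $\g_n\in U$ and $\g_nU\subset U$, hence $(\g_n)_+\in U$. This contradicts $z\notin U$.
\end{proof}

\begin{defi}
A \emph{length function} is a map $L:\G\to\R$ such that $L(e)=0$, $L(\g)\to+\infty$ as $\g\to\infty$, and
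$$[a,b]=L(a^{-1}b)-L(a^{-1})-L(b)$$
extends to a continuous map $\vo\G^2\to[-\infty,\infty)$ equal to $-\infty$ exactly on $\Delta$.
\end{defi}

We fix such an $L$ until the end of \S\ref{section:periods}. The dual function $\vo L(\g)=L(\g^{-1})$ is a length function too, with Gromov product $(a,b)\mapsto[b,a]$. For $g\in\G$ and $z\in\vo\G$ set
$$\beta(g,z)=L(g)+[g^{-1},z],\qquad\vo\beta(g,z)=\vo L(g)+[z,g^{-1}].$$
These are finite and continuous in $z$. For $z\in\G$ they equal $L(gz)-L(z)$ and $\vo L(gz)-\vo L(z)$. By density both are cocycles:
$$\beta(gg',z)=\beta(g,g'z)+\beta(g',z),$$
and likewise for $\vo\beta$. Choose $R_0\geq1$ such that:
\begin{itemize}
\item[(a)] $[a,b]\geq-R_0$ whenever $a$ and $b$ are joined by a geodesic through $e$;
\item[(b)] $|L(\g g)-L(\g)|\leq R_0$ for every $\g\in\G$ and every generator $g$;
\item[(c)] for every $a\in\vo\G$ there is $x\in\bord\G$ with $[a,x]\geq-R_0$.
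\end{itemize}
Condition (a) can be met by (H3), and (b) because $L(\g g)-L(\g)=\vo\beta(g^{-1},\g^{-1})$. For (c), note that $a\mapsto\max([a,x_1],[a,x_2])$ is finite and continuous when $x_1\neq x_2$.

\begin{lema}\label{lema:patterson}
The critical exponent $h$ of the series $\sum_\g e^{-sL(\g)}$ is positive and finite. There is a probability $\mu$ on $\bord\G$, of full support, such that
\begin{equation}\label{eq:conformal}
\int\phi\,d\mu=\int\phi(gx)\,e^{-h\beta(g,x)}d\mu(x)
\end{equation}
for all $g\in\G$ and all bounded Borel functions $\phi$.
\end{lema}

\begin{proof}
By (b) we have $L(\g)\leq R_0|\g|$, so $h>0$. By (a) we have $L(\g\g')\geq L(\g)+L(\g')-R_0$ whenever $|\g\g'|=|\g|+|\g'|$. Take $k$ such that $L\geq R_0+1$ on the sphere of radius $k$. Cutting a geodesic word into blocks of length $k$ gives $L(\g)\geq\lfloor|\g|/k\rfloor+\min L$. Thus $h<\infty$.

The rest is a variant of Patterson's construction. For $0<\eps<h$ and $T>0$, the weights
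$$w(\g)=\min\big(e^{-(h-\eps)L(\g)},\,Te^{-(h+\eps)L(\g)}\big)$$
are summable, and their sum tends to infinity with $T$. Choose $T$ so that the sum exceeds $1/\eps$, and let $\mu_\eps$ be the probability on $\G$ proportional to $w$. Let $\mu$ be a limit point of $\mu_\eps$ on $\vo\G$ as $\eps\to0$. The mass of each $\g$ tends to $0$, so $\mu$ lives on $\bord\G$.

As a function of $L$, $\log w$ is continuous and piecewise affine with slopes $-h\pm\eps$. Hence, for fixed $g$, we have $w(g\g)=w(\g)e^{-h\beta(g,\g)+O(\eps)}$ uniformly in $\g$. In the limit this gives (\ref{eq:conformal}) for continuous $\phi$, and so for all $\phi$. The support of $\mu$ is invariant, hence full.
\end{proof}

The function $\vo L$ has the same exponent $h$. We let $\vo\mu$ be a probability given by the lemma for $\vo L$.

\section{Shadows and equivariant maps}\label{section:shadows}

Let $\G$ act on $\Omega=\{(a,y,s)\in\vo\G\times\bord\G\times\R:a\neq y\}$ by
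$$g(a,y,s)=(ga,\,gy,\,s-\vo\beta(g,a)).$$
In particular
\begin{equation}\label{eq:base}
\g^{-1}(e,y,t)=(\g^{-1},\,\g^{-1}y,\,t-L(\g)).
\end{equation}
The sets $\Omega_R=\{(a,y,s):[a,y]\geq-R,\ |s|\leq R\}$ are compact, and every compact subset of $\Omega$ lies in one of them.

\begin{lema}\label{lema:proper}
For each $R$, only finitely many $g\in\G$ satisfy $g\Omega_R\cap\Omega_R\neq\emptyset$. Moreover $(e,y,t)\in\G\Omega_{R_0}$ for all $y\in\bord\G$ and $t\geq0$.
\end{lema}

\begin{proof}
Suppose that $\omega_n=(a_n,y_n,s_n)$ and $g_n\omega_n$ lie in $\Omega_R$, with $g_n\to p$ and $g_n^{-1}\to q$ in $\bord\G$. Then $\vo\beta(g_n,a_n)=\vo L(g_n)+[a_n,g_n^{-1}]$ is bounded. Hence $[a_n,g_n^{-1}]\to-\infty$, that is, $a_n\to q$. The same argument for $g_n^{-1}$ and $g_n\omega_n$ gives $g_na_n\to p$. Since $[a_n,y_n]\geq-R$, the points $y_n$ stay away from $q$, and so $g_ny_n\to p$. This contradicts $[g_na_n,g_ny_n]\geq-R$.

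Along a geodesic ray from $e$ to $y$, the function $L$ goes from $0$ to $+\infty$ by steps of size at most $R_0$. So some $\g$ on the ray has $|t-L(\g)|\leq R_0$. By (a), $[\g^{-1},\g^{-1}y]\geq-R_0$. By (\ref{eq:base}), $\g^{-1}(e,y,t)\in\Omega_{R_0}$.
\end{proof}

For $R\geq R_0$ set $S_R(\g)=\{x\in\bord\G:[\g^{-1},x]\geq-R\}$, and call $\g S_R(\g)$ the \emph{shadow} of $\g$. By (\ref{eq:base}), the point $(e,y,t)$ lies in $\g\Omega_R$ if and only if $|t-L(\g)|\leq R$ and $y\in\g S_R(\g)$. Lemma \ref{lema:proper} thus shows that, for $t\geq0$, the shadows of the elements with $|t-L(\g)|\leq R$ cover $\bord\G$, with a multiplicity $N_R$ independent of $t$. Their diameters tend to $0$ as $t\to\infty$, by lemma \ref{lema:close}.

Let $D$ be the maximum of $[\cdot,\cdot]$. For a Borel set $E\subset S_R(\g)$, equation (\ref{eq:conformal}) gives
\begin{equation}\label{eq:shadow}
e^{-hD}\mu(E)\leq e^{hL(\g)}\mu(\g E)\leq e^{hR}\mu(E).
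\end{equation}
Every point therefore lies in shadows of arbitrarily small measure, so $\mu$ has no atoms.

\begin{lema}\label{lema:density}
Let $K\subset\bord\G$ be compact with $\mu(K)>0$. There is a sequence with $\g_n\to p\in K$ and $\g_n^{-1}\to q\in\bord\G$ such that, for $\mu$-almost every $x$, one has $\g_nx\in K$ for all large $n$, and $\g_nx\to p$.
\end{lema}

\begin{proof}
Fix $R\geq R_0$. Let $A_t$ be the set of $\g$ with $|t-L(\g)|\leq R$ whose shadow meets $K$, and let $K_t$ be the union of these shadows. Since $K$ is closed and the shadows shrink, $\mu(K_t-K)\to0$. Hence
$$\sum_{\g\in A_t}\mu(\g S_R(\g)-K)\leq N_R\,\mu(K_t-K)\to0,\qquad\sum_{\g\in A_t}\mu(\g S_R(\g))\geq\mu(K).$$
So for large $t$ there is $\g\in A_t$ such that the complement of $K$ fills an arbitrarily small proportion of its shadow. By (\ref{eq:shadow}), $\mu(S_R(\g)-\g^{-1}K)$ is then arbitrarily small.

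Letting $R$ grow, we find $\g_n\to\infty$ with $\mu(S_n(\g_n)-\g_n^{-1}K)\leq2^{-n}$. Pass to a subsequence along which $\g_n\to p$ and $\g_n^{-1}\to q$. Every $x\neq q$ belongs to $S_n(\g_n)$ for large $n$, and $\g_nx\to p$. The Borel--Cantelli lemma gives the assertion, and $p\in K$ because $K$ is closed.
\end{proof}

\begin{prop}\label{prop:rigid}
Let $(r,z)\mapsto r\cdot z$ be a continuous action of $\R$ on a separable metric space $Z$. Let $f:\bord\G\to Z$ be a Borel map such that
$$f(gx)=\beta(g,x)\cdot f(x)$$
for all $g\in\G$ and $\mu$-almost every $x$. Then $f$ is almost everywhere equal to a single point of $Z$, and this point is fixed by $\R$.
\end{prop}

\begin{proof}
Let $K$ be any compact set of positive measure such that $f|K$ is continuous, and take $\g_n$, $p$ and $q$ from lemma \ref{lema:density}. Then
\begin{equation}\label{eq:limit}
f(\g_nx)\to f(p)\quad\textrm{for almost every }x.
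\end{equation}
We claim that $f(p)$ is fixed by $\R$. Choose $g\in\G$ with $gq\neq q$. For almost every $x$,
$$f(\g_ngx)=\big(\beta(\g_ng,x)-\beta(\g_n,x)\big)\cdot f(\g_nx),$$
and the number in parentheses is
$$\beta(g,x)+[\g_n^{-1},gx]-[\g_n^{-1},x]\ \longrightarrow\ \tau(x):=\beta(g,x)+[q,gx]-[q,x].$$
Applying (\ref{eq:limit}) to $x$ and to $gx$, we get $f(p)=\tau(x)\cdot f(p)$ for almost every $x$, hence for a dense set of $x$. The map $\tau:\bord\G\to[-\infty,+\infty]$ is continuous, with $\tau(q)=+\infty$ and $\tau(g^{-1}q)=-\infty$. It is onto because $\bord\G$ is connected. The stabilizer of $f(p)$ is closed, so it is all of $\R$. This proves the claim.

If the set of $x$ such that $f(x)$ is not fixed had positive measure, Lusin's theorem would let us choose $K$ inside it, against the claim. So $f(x)$ is fixed for almost every $x$, and therefore $f(\g x)=f(x)$ almost everywhere for each $\g$. Now (\ref{eq:limit}), for any choice of $K$, says that $f=f(p)$ almost everywhere.
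\end{proof}

\section{The renewal theorem and distribution of fixed points}\label{section:renewal}

Take a continuous $\chi_0:\Omega\to[0,1]$ with compact support, equal to $1$ on $\Omega_{R_0}$. By lemma \ref{lema:proper} the sum $\sum_g\chi_0\circ g$ is locally finite, and it is at least $1$ at each point $(e,y,t)$ with $t\geq0$. Set
$$\chi=\frac{\chi_0}{\max\big(1,\sum_g\chi_0\circ g\big)}.$$
This function is continuous, compactly supported and positive on $\Omega_{R_0}$. The denominator is $\G$-invariant, so by (\ref{eq:base})
\begin{equation}\label{eq:partition}
\sum_{\g\in\G}\chi(\g^{-1},\g^{-1}y,t-L(\g))=1\qquad(y\in\bord\G,\ t\geq0).
\end{equation}
Define
$$F(a,s)=\int\chi(a,x,s)\,e^{-h[a,x]}d\mu(x),\qquad m=\iint F(a,s)\,d\vo\mu(a)\,ds.$$
The function $F$ is continuous with compact support on $\vo\G\times\R$. It is positive on $\vo\G\times[-1,1]$, by (c) and because $\mu$ has full support. Thus $0<m<\infty$. Recall the measures
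$$\nu_t=\sum_{\g\in\G}e^{-hL(\g)}\,\delta_{\g^{-1}}\otimes\delta_\g\otimes\delta_{t-L(\g)}$$
on $\vo\G\times\vo\G\times\R$, where we use the coordinates $(a,b,s)$.

\begin{teo}[The renewal theorem]\label{teo:renewal}
As $t\to\infty$, $\nu_t\to m^{-1}\,\vo\mu\otimes\mu\otimes ds$ against continuous functions with compact support.
\end{teo}

\begin{proof}
\emph{The renewal identity.} Let $\phi\in C(\vo\G)$ and $t\geq0$. Integrate (\ref{eq:partition}) against $\phi\,d\mu$, and put $y=\g x$ in the term indexed by $\g$. Since $\beta(\g,x)=L(\g)+[\g^{-1},x]$, equation (\ref{eq:conformal}) yields
\begin{equation}\label{eq:renewal}
\int\phi\,d\mu=\sum_{\g\in\G}e^{-hL(\g)}\int\phi(\g x)\,\chi(\g^{-1},x,t-L(\g))\,e^{-h[\g^{-1},x]}d\mu(x).
\end{equation}
For $\phi=1$ this reads $\int F(a,s)\,d\nu_t=1$. As $F$ has a positive minimum on $\vo\G\times[-1,1]$, there is $C$ with
\begin{equation}\label{eq:bound}
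\sum_{\g:\,|t-L(\g)|\leq1}e^{-hL(\g)}\leq C
\end{equation}
for $t\geq0$. After enlarging $C$ this holds for all real $t$, since only finitely many $\g$ have $L(\g)\leq1$. So the family $(\nu_t)$ is vaguely relatively compact. Let $\nu$ be its limit along some sequence $t_n\to\infty$. It suffices to identify $\nu$.

\emph{Disintegration.} By lemma \ref{lema:close}, replacing $\phi(\g x)$ with $\phi(\g)$ in (\ref{eq:renewal}) causes an error that tends to $0$ as $t\to\infty$. Taking $t=t_n+r$ we obtain, for every $r\in\R$,
\begin{equation}\label{eq:normal}
\int\phi(b)F(a,s+r)\,d\nu=\int\phi\,d\mu.
\end{equation}
Hence, for every bounded interval $I$, the $b$-marginal of the restriction of $\nu$ to $\{s\in I\}$ is at most a constant times $\mu$. We may therefore disintegrate $\nu$ over $\mu$. Let $Z$ be the space of Radon measures on $\vo\G\times\R$, which is Polish for the vague topology. There is a Borel map $f:\bord\G\to Z$ such that
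$$\int\phi(b)u(a,s)\,d\nu=\int\phi(b)\,\langle f(b),u\rangle\,d\mu(b)$$
for all $\phi\in C(\vo\G)$ and $u\in C_c(\vo\G\times\R)$. The group $\R$ acts continuously on $Z$ by $\langle r\cdot z,u\rangle=\int u(a,s-r)\,dz$.

\emph{Invariance.} Fix $g\in\G$ and replace $\g$ by $g\g$ in the sum defining $\nu_t$. We have $L(g\g)=L(\g)+\beta(g,\g)$, and $\dist(\g^{-1}g^{-1},\g^{-1})\to0$ by lemma \ref{lema:close}. Using (\ref{eq:bound}), we get in the limit
$$\int\phi(b)u(a,s)\,d\nu=\int\phi(gb)\,u(a,s-\beta(g,b))\,e^{-h\beta(g,b)}d\nu.$$
Disintegrate both sides, and apply (\ref{eq:conformal}) on the left. The equality becomes
$$\int\phi(gb)\,\big\langle f(gb)-\beta(g,b)\cdot f(b),\,u\big\rangle\,e^{-h\beta(g,b)}d\mu(b)=0.$$
So $f(gb)=\beta(g,b)\cdot f(b)$ almost everywhere. By proposition \ref{prop:rigid}, $f$ is almost everywhere equal to one translation invariant measure. In other words $\nu=\sigma\otimes\mu\otimes ds$ for a finite measure $\sigma$ on $\vo\G$.

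\emph{Symmetry and normalization.} Replacing $L$ by $\vo L$ exchanges the first two coordinates of $\nu_t$. What we have just proved, applied to $\vo L$, gives $\nu=\vo\mu\otimes\sigma'\otimes ds$ for some $\sigma'$. Therefore $\nu=\kappa\,\vo\mu\otimes\mu\otimes ds$ for a constant $\kappa$. Equation (\ref{eq:normal}) with $\phi=1$ gives $\kappa m=1$.
\end{proof}

\begin{cor}\label{cor:fixed}
Let $\phi$ and $r$ be continuous real functions on $\bord\G\times\bord\G$. As $t\to\infty$,
$$hm\,e^{-ht}\sum_{\g:\,L(\g)+r(\g_-,\g_+)\leq t}\phi(\g_-,\g_+)\to\int\phi\,e^{-hr}\,d\vo\mu\,d\mu.$$
\end{cor}

\begin{proof}
By lemma \ref{lema:close} and (\ref{eq:bound}), theorem \ref{teo:renewal} remains true when $\delta_{\g^{-1}}\otimes\delta_\g$ is replaced by $\delta_{\g_-}\otimes\delta_{\g_+}$. The left side above is $hm$ times the integral of
$$\phi(a,b)\,e^{-hs}\,\mathbf 1_{\{s\geq r(a,b)\}}$$
against this modified $\nu_t$. The discontinuities of this function form a null set for the limit measure. By (\ref{eq:bound}), the region $s\geq T$ contributes $O(e^{-hT})$ uniformly in $t$. We may thus pass to the limit, and $h\int_r^\infty e^{-hs}ds=e^{-hr}$.
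\end{proof}

\section{Counting periods}\label{section:periods}

The \emph{period} of $\g\neq e$ is
\begin{equation}\label{eq:period}
\ell(\g)=\beta(\g,\g_+)=L(\g)+[\g^{-1},\g_+].
\end{equation}
By the cocycle identity it depends only on $[\g]$, and
$$n\ell(\g)=\ell(\g^n)=L(\g^n)+[\g^{-n},\g_+].$$
The last term converges to the finite number $[\g_-,\g_+]$. Hence $\ell(\g)>0$ and $\ell(\g)=\lim L(\g^n)/n$. The same formula for $\vo L$ gives $\vo\beta(\g^{-1},\g_-)=\ell(\g)$. So $\g$ translates the line $\{(\g_-,\g_+)\}\times\R\subset\Omega$ by $\ell(\g)$.

The next proof is the usual unfolding argument, as in Roblin~\cite{roblin}.

\begin{cor}\label{cor:periods}
Let $\pi(t)$ be the number of primitive classes $[\g]$ with $\ell(\g)\leq t$. Then $hte^{-ht}\pi(t)\to1$ as $t\to\infty$.
\end{cor}

\begin{proof}
For $x,y\in\bord\G$ set $\phi(x,y)=\int\chi(x,y,s)\,ds$, with $\phi=0$ on $\Delta$. This function is continuous and supported in $\{[x,y]\geq-R\}$ for some $R$. We evaluate
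$$\Psi(t)=\sum_{\g:\,\ell(\g)\leq t}\phi(\g_-,\g_+)$$
in two ways.

When $\g\to\infty$ with $\phi(\g_-,\g_+)\neq0$, equation (\ref{eq:period}) and lemma \ref{lema:close} give $\ell(\g)=L(\g)+[\g_-,\g_+]+o(1)$. In particular $\Psi(t)$ is finite. Apply corollary \ref{cor:fixed} with $r=\max([\cdot,\cdot],-R)\pm\eps$, and let $\eps\to0$. This gives
\begin{equation}\label{eq:psi}
he^{-ht}\Psi(t)\to\frac1m\int\phi\,e^{-h[\cdot,\cdot]}\,d\vo\mu\,d\mu=1.
\end{equation}

The function $\sum_g\chi\circ g$ is continuous and invariant on $\Omega$. For $a\in\G$ one has $a^{-1}(a,y,s)=(e,a^{-1}y,s+\vo L(a))$. So by (\ref{eq:partition}) the function equals $1$ at $(a,y,s)$ as soon as $\vo L(a)\geq-s$. By continuity it equals $1$ whenever $a\in\bord\G$. Let $\g$ be primitive and $n\geq1$. By (H4) the conjugates of $\g^n$ are indexed by $\G/\langle\g\rangle$, and
$$\sum_{g\in\G/\langle\g\rangle}\phi(g\g_-,g\g_+)=\int_0^{\ell(\g)}\sum_{g\in\G}\chi\big(g(\g_-,\g_+,s)\big)\,ds=\ell(\g).$$
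Consequently
$$\Psi(t)=\sum_{[\g]\textrm{ primitive}}\ell(\g)\left\lfloor\frac t{\ell(\g)}\right\rfloor.$$
Each nonzero term lies between $\max(\ell(\g),t/2)$ and $t$. Hence $\Psi(t)\leq t\pi(t)\leq2\Psi(t)$. Separating the classes with $\ell(\g)\leq\theta t$, where $0<\theta<1$, we get
$$\Psi(t)\leq t\pi(t)\leq\frac{2\Psi(\theta t)+\Psi(t)}\theta.$$
Use (\ref{eq:psi}) and let $\theta\to1$.
\end{proof}

\begin{obs}
The connectedness of $\bord\G$ was used only to show that the map $\tau$ of proposition \ref{prop:rigid} is onto. When $g$ does not fix $q$ one has $\tau(g_+)=\ell(g)$, and every $g\neq e$ has a conjugate that does not fix $q$. So the results of \S\S\ref{section:shadows}--\ref{section:periods} also hold for a disconnected boundary, provided the periods generate a dense subgroup of $\R$.
\end{obs}

\section{Convex representations: theorems A and B}\label{section:convex}

Let $\rho:\G\to\PGL(d,\R)$ be strictly convex. For $x\in\bord\G$ choose a unit vector $v_x\in\xi(x)$ and a linear form $\theta_x$ of norm $1$ with kernel $\eta(x)$. Both are unique up to sign. The use of rank one limits in the next proof comes from \cite{sambarino}.

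\begin{prop}\label{prop:convex}
The function $L(\g)=\log\|\rho(\g)\|$ is a length function.
\end{prop}

\begin{proof}
Set $T_\g=\rho(\g)/\|\rho(\g)\|$. Suppose that $\g_n\to p$ and $\g_n^{-1}\to q$ in $\bord\G$, and that $T_{\g_n}\to T$. We claim that
\begin{equation}\label{eq:rankone}
T=\pm\,\theta_q(\cdot)\,v_p.
\end{equation}
By irreducibility the vectors $v_x$ span $\R^d$, and the forms $\theta_x$ span its dual. This remains true if one value of $x$ is omitted, since $\bord\G$ has no isolated points. For $x\neq q$ we have $T_{\g_n}v_x\in\xi(\g_nx)$ and $\g_nx\to p$, so $Tv_x\in\xi(p)$. Thus the image of $T$ lies in $\xi(p)$. For $x\neq p$ the form $\theta_x\circ T_{\g_n}$ vanishes on $\eta(\g_n^{-1}x)$ and $\g_n^{-1}x\to q$, so $\theta_x\circ T$ vanishes on $\eta(q)$. Thus $T$ vanishes on $\eta(q)$. As $\|T\|=1$, the claim follows.

In particular $\|\rho(\g)\|^{-d}=|\det T_\g|\to0$ as $\g\to\infty$, so $L(\g)\to+\infty$.

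For $a,b\in\G$ we have $e^{[a,b]}=\|T_{a^{-1}}T_b\|$. Passing to subsequences and using (\ref{eq:rankone}), we see that this function has a limit at every other point $(a,b)$ of $\vo\G^2$, namely
$$\begin{cases}
\|T_{a^{-1}}v_b\|&\textrm{if }a\in\G,\ b\in\bord\G,\\
\|\theta_a\circ T_b\|&\textrm{if }a\in\bord\G,\ b\in\G,\\
|\theta_a(v_b)|&\textrm{if }a,b\in\bord\G.
\end{cases}$$
It therefore extends continuously to $\vo\G^2$. Off $\Delta$ the extension is positive, because each $T_\g$ is invertible and $\xi(b)\not\subset\eta(a)$ for $a\neq b$. On $\Delta$ it vanishes, because $[\g,\g]=-L(\g^{-1})-L(\g)\to-\infty$.
\end{proof}

\begin{proof}[Proof of theorems A and B]
Theorem A is corollary \ref{cor:fixed} for this length function, with $r=0$ and $c=hm$. By Gelfand's formula $\ell(\g)=\lim L(\g^n)/n=\lambda_1(\rho(\g))$, so theorem B is corollary \ref{cor:periods}.
\end{proof}

\begin{obs}
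The limits computed above give $\beta(\g,x)=\log\|\rho(\g)v_x\|$ and $\vo\beta(\g,x)=\log\|\theta_x\circ\rho(\g)^{-1}\|$. These are the two cocycles of \cite{sambarino}. The proof of theorem \ref{teo:renewal} applies to any probability on $\bord\G$ satisfying (\ref{eq:conformal}), so this probability is unique. Hence $\mu$ and $\vo\mu$ are the Patterson--Sullivan probabilities that appear there.
\end{obs}

\section{Hyperconvex representations: theorem C}\label{section:hyper}

We use the following classical description of the Cartan projection, see Tits~\cite{tits} and Benoist--Quint~\cite[chapter 6]{bq}. To each simple restricted root $\alpha$ of $G$ correspond an irreducible algebraic representation $\Lambda_\alpha:G\to\SL(V_\alpha)$, with $\dim V_\alpha\geq2$, and a Euclidean norm on $V_\alpha$, such that:
\begin{itemize}
\item[-] the highest weights $\omega_\alpha$ form a basis of $\mathfrak a^*$, and $\log\|\Lambda_\alpha g\|=\omega_\alpha(a(g))$ for all $g\in G$;
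\item[-] there are continuous equivariant maps from $\F$ to the lines and to the hyperplanes of $V_\alpha$, which send each pair in the open orbit to a transverse pair.
\end{itemize}
Recall also that $\lambda(g)=\lim a(g^n)/n$.

Let $\rho$ and $\varphi$ be as in theorem C. By Zariski density $\Lambda_\alpha\circ\rho$ is irreducible, hence strictly convex. By proposition \ref{prop:convex}, $L_\alpha(\g)=\omega_\alpha(a(\rho\g))$ is a length function. Its periods are $\omega_\alpha(\lambda(\rho\g))$.

\begin{prop}
The function $L(\g)=\varphi(a(\rho\g))$ is a length function.
\end{prop}

\begin{proof}
The function $L$ is a linear combination of the $L_\alpha$. So its Gromov product extends to a continuous real function on $\vo\G^2-\Delta$. The coefficients may be negative, so two points remain to be checked.

First we show that $L(\g)\to+\infty$. It suffices to consider a sequence with $\g_n\to p$ and $\g_n^{-1}\to q$. Choose $g$ with $gp\neq q$ and set $\g_n'=g\g_n$. By lemma \ref{lema:close}, $(\g_n')^{-1}\to q$ and $(\g_n')_+\to gp$. Then (\ref{eq:period}) gives, for each $\alpha$,
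$$\omega_\alpha(\lambda(\rho\g_n'))=L_\alpha(\g_n')+O(1)=\omega_\alpha(a(\rho\g_n))+O(1).$$
Thus $a(\rho\g_n)$ stays at bounded distance from $\mathscr L_\rho$. It tends to infinity because $L_\alpha(\g_n)$ does. Since $\varphi$ is positive on $\mathscr L_\rho-\{0\}$, we get $L(\g_n)\to+\infty$.

Next we show that $[a,b]\to-\infty$ when $(a,b)\in\G^2$ approaches $\Delta$. By hyperbolicity, some $o\in\G$ lies at uniformly bounded distance from the three sides of a geodesic triangle with vertices $e$, $a$ and $b$. Expanding the definition gives
$$[a,b]=[o^{-1}a,o^{-1}b]-[o^{-1}a,o^{-1}]-[o^{-1},o^{-1}b]-L(o)-L(o^{-1}).$$
By (H3) the three brackets on the right are bounded. Also by (H3), $o\to\infty$ as $(a,b)$ approaches $\Delta$. Hence $[a,b]\to-\infty$.
\end{proof}

\begin{proof}[Proof of theorem C]
The periods of $L$ are $\lim L(\g^n)/n=\varphi(\lambda(\rho\g))$. The first assertion is corollary \ref{cor:fixed} with $r=0$, and the second is corollary \ref{cor:periods}.
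\end{proof}

\end{document}
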